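\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\hatL}{\hat{\mathcal{L}}}
\newcommand{\Ls}{\hat{\mathcal{L}}^{(\sigma)}}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{assu}{Assumption}

\title{A short proof of convergence rates for self-repelling diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

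\begin{abstract}
We give an elementary proof of Lörler's bound on the rate at which a self-repelling diffusion on a compact Riemannian manifold converges to equilibrium together with its environment. The proof tests the Kolmogorov equation against one function and integrates once in time. All estimates are carried out on polynomials, the constants are explicit, and no hypocoercivity theorem is invoked. We also restore a factor, the inverse spectral gap of the manifold, that is missing from one term of the original statement, and show by an example that the bound fails without it. On the circle, the same argument gives bounds that are uniform in the number of Fourier modes.
\end{abstract}

\section{Introduction}

Let $M$ be a compact Riemannian manifold and $V\colon M\times M\to\R$ a smooth symmetric kernel. We are concerned with the solution of
\begin{equation}\label{eq:SDE}
    \diff X_t\ =\ -\nabla_MV_t(X_t)\diff t+\sigma\circ\diff B_t\,,\qquad V_t(x)\ =\ \int_0^tV(X_s,x)\diff s\,,
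\end{equation}
driven by a Brownian motion $(B_t)$ on $M$ with diffusivity $\sigma>0$. Equations of this kind go back to the polymer models of Norris, Rogers and Williams \cite{NRW} and Durrett and Rogers \cite{DR}. Benaïm and Gauthier \cite{BG} studied positive kernels of finite rank that are diagonal in an eigenbasis of the Laplacian. They showed that the particle and its environment $V_t$ then form a degenerate diffusion on $\R^n\times M$, and proved exponential convergence to equilibrium by the method of Dolbeault, Mouhot and Schmeiser \cite{DMS}. Lörler \cite{L} recognised this diffusion as a second-order lift \cite{ELlifts} of an Ornstein-Uhlenbeck process and obtained a much better rate, which has the optimal order in some cases.

The proof in \cite{L} verifies the hypotheses of a general theorem of Eberle, Guillin, Hahn, Lörler and Michel \cite{EGHLM}. That theorem belongs to the variational approach to hypocoercivity \cite{AAMN,CLW}, and its hard step is a quantitative solution of a divergence equation in space-time with boundary conditions in time. Two simpler routes to sharp hypocoercive rates have appeared since. Eberle and Lörler \cite{ELrelax} avoid the divergence equation by estimating singular value gaps. They return to the semigroup through the two-point motion and Wei's Gearhart-Prüss theorem \cite{Wei}. This step yields decay after a delay of the order of the inverse rate, whereas the delay in \cite{L} does not depend on $\sigma$. For Langevin dynamics, Fan, Li and Lu \cite{FLL} showed that the modified norm of \cite{Herau,DMS} gives sharp rates once the shift in its corrector is reduced or removed. They bound three operators built from the corrector, using polar decomposition and closure arguments, and then tune the weight of the corrector to obtain an equivalent norm that is strictly dissipated.

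In this work, we prove the bound of \cite{L} directly, including the short delay. We pair the Kolmogorov equation with a test function obtained from a Poisson equation at each fixed time. This function does not vanish at the ends of the time interval, and it does not have to, because the resulting boundary terms stay bounded as the interval grows. Hence there is no space-time equation to solve, no resolvent or two-point motion, and no equivalent norm to construct or tune. Moreover, since the invariant law of the environment is Gaussian, polynomials form a core on which the Poisson equation is a finite diagonal system. What remains is integration by parts and the Cauchy-Schwarz inequality.

The ingredients have precedents. Our test function is given by the adjoint of the unshifted corrector of \cite{FLL}, which is the closest earlier argument, and Poisson equations are used similarly for kinetic equations in bounded domains in \cite{BCMT}. Integrating in time and controlling boundary terms by a decreasing energy is the multiplier method for damped waves \cite{Komornik}. The two estimates in Lemma~\ref{lem:estimates} are those of \cite{L}, and we rederive them. Creation and annihilation operators were applied to Brownian polymers by Tarrès, Tóth and Valkó \cite{TTV}.

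One point of the statement requires a correction. The bound printed in \cite[Theorem 7]{L} contains $C_1^2+1/\eta$, where $\eta$ is the spectral gap of $M$, while the argument given there yields $(C_1^2+1)/\eta$. We prove the latter bound. It implies the printed one up to the factor $\max(1,1/\eta)$, and we show that the printed one cannot hold with a universal constant.

\medskip

Section~\ref{sec:setting} describes the process and its generator. The main result, Theorem~\ref{thm:upper}, is stated in Section~\ref{sec:relax}, which also contains the counterexample and a sharper bound on the circle. The upper bounds are proved in Section~\ref{sec:convergence}. The proof of Theorem~\ref{thm:upper} is independent of the material on the circle.

\section{Self-repelling diffusions on Riemannian manifolds}\label{sec:setting}

Throughout, $M$ is smooth, compact, connected, oriented and without boundary. We write $\nu$ for its volume measure, $v=\nu(M)$ for its volume, and $\eta>0$ for the smallest non-zero eigenvalue of $-\Delta_M$.

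\begin{assu}\label{assu:V}
The kernel is $V(x,y)=\sum_{k=1}^na_ke_k(x)e_k(y)$, where $a_k>0$, the functions $e_k$ are orthonormal in $L^2(\nu)$, and $\Delta_Me_k=\lambda_ke_k$ with $\lambda_k<0$.
\end{assu}

Terms with $a_k\lambda_k=0$ would not contribute to the drift, and must be left out for the measure $\mu$ below to exist. We set $b_k=a_k|\lambda_k|$ and denote the extreme values of the coefficients by $a_{\min},a_{\max},b_{\min},b_{\max}$.

\subsection{The finite-dimensional system and its generator}

In the variables $U^{(k)}_t=\int_0^te_k(X_s)\diff s$, equation \eqref{eq:SDE} becomes
\begin{equation*}
    \diff U_t^{(k)}\ =\ e_k(X_t)\diff t\,,\qquad \diff X_t\ =\ -\sum_{k=1}^na_kU_t^{(k)}\nabla_Me_k(X_t)\diff t+\sigma\circ\diff B_t\,,
\end{equation*}
which we consider for arbitrary initial values in $\R^n\times M$. We take the following basic facts from \cite[Propositions 1--3 and Theorem 5]{BG}. The system has a unique global solution, and
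\begin{equation*}
    \hat\mu\ =\ \mu\otimes\frac{\nu}{v}\,,\qquad\mu\ =\ \bigotimes_{k=1}^n\mathcal N(0,b_k^{-1})\,,
\end{equation*}
is invariant. The transition semigroup $(\hat P_t)$ is a strongly continuous contraction semigroup on $L^2(\hat\mu)$. The space $C_{\mathrm c}^2(\R^n\times M)$, and hence also $C_{\mathrm c}^\infty(\R^n\times M)$, is a core for its generator, which acts on it by
\begin{equation}\label{eq:generator}
    \Ls\ =\ \hatL+\frac{\sigma^2}{2}\Delta_M\,,\qquad\hatL\ =\ \sum_{k=1}^n\big(e_k\partial_k-b_ku_kD_k\big)\,.
\end{equation}
Here $\partial_k=\partial/\partial u_k$ and $D_kf=|\lambda_k|^{-1}\nabla_Me_k\cdot\nabla_Mf$.

Norms and inner products are those of $L^2(\hat\mu)$, and $L_0^2(\hat\mu)$ is the subspace of centred functions. Let $\Pi$ denote averaging over $M$ and $f^\perp=f-\Pi f$, so that
\begin{equation}\label{eq:poincare}
    \norm{f^\perp}^2\ \leq\ \eta^{-1}\norm{\nabla_Mf}^2\,.
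\end{equation}
By a \emph{polynomial} we mean a polynomial in $u$ alone, and $\Pol$ denotes the span of the products of polynomials with functions in $C^\infty(M)$. On $\Pol$, integration by parts gives the adjoints $\partial_k^*=b_ku_k-\partial_k$ and $D_k^*=e_k-D_k$. Therefore
\begin{equation}\label{eq:factor}
    \hatL\ =\ \sum_{k=1}^n\big(D_k^*\partial_k-\partial_k^*D_k\big)\,.
\end{equation}
In particular, $\hatL$ is antisymmetric on $\Pol$, and
\begin{equation}\label{eq:energy}
    2\ip{f}{\Ls f}\ =\ -\sigma^2\norm{\nabla_Mf}^2\qquad\text{for all }f\in\Pol\,.
\end{equation}
Recall that the Hermite polynomials $H_\alpha$, $\alpha\in\mathbb N_0^n$, associated to $\mu$ are an orthogonal basis of $L^2(\mu)$. The operator $\partial_k$ lowers $\alpha_k$ by one, $\partial_k^*$ raises it by one, and $\partial_k^*\partial_kH_\alpha=b_k\alpha_kH_\alpha$.

\begin{lemm}\label{lem:core}
A smooth function $f\in L^2(\hat\mu)$ for which the expression $\Ls f$ in \eqref{eq:generator} is square integrable lies in the domain of the generator, which acts on it by this expression. The space $\Pol$ is a core.
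\end{lemm}
\begin{proof}
Let $\theta_j(u)=\theta(u/j)$, where $\theta\in C_{\mathrm c}^\infty(\R^n)$ and $\theta(0)=1$. Then $\theta_jf\to f$ and $\Ls(\theta_jf)=\theta_j\Ls f+f\sum_ke_k\partial_k\theta_j\to\Ls f$, which proves the first claim. Next, let $Q_d$ truncate the Hermite expansion in $u$ at degree $d$. For $f\in C_{\mathrm c}^\infty(\R^n\times M)$ we have $Q_df\in\Pol$, $Q_df\to f$, and by \eqref{eq:factor}
\begin{equation*}
    \Ls Q_df\ =\ \sum_{k}\big(Q_{d-1}D_k^*\partial_kf-Q_{d+1}\partial_k^*D_kf\big)+\frac{\sigma^2}{2}Q_d\Delta_Mf\ \longrightarrow\ \Ls f\,.\qedhere
\end{equation*}
\end{proof}

\section{Relaxation times of self-repelling diffusions}\label{sec:relax}

We record the lift property in Section~\ref{ssec:lift}, state the bounds for general manifolds in Section~\ref{ssec:bounds}, and specialise to the circle in Section~\ref{ssec:periodic}.

\subsection{The lift property}\label{ssec:lift}

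Let $N=v^{-1}\sum_k\partial_k^*\partial_k$. The functions $e_k$ are centred and orthonormal in $L^2(\nu)$, so for all polynomials $g$ and $h$,
\begin{equation}\label{eq:lift}
    \Ls g\ =\ \hatL g\ =\ \sum_{k}e_k\partial_kg\,,\qquad\Pi\hatL g\ =\ 0\,,\qquad\ip{\hatL h}{\hatL g}\ =\ \ip{h}{Ng}\,.
\end{equation}
This is the observation of \cite{L} that the process is a second-order lift of the Ornstein-Uhlenbeck process generated by $-N/2$. That generator is diagonal in the Hermite basis, with spectral gap $m=b_{\min}/(2v)$. Consequently $N$ is a bijection of the centred polynomials, and every polynomial $g$ satisfies
\begin{equation}\label{eq:r}
    \norm{\hatL g}^2\ =\ \ip{g}{Ng}\ \leq\ r^2\norm{Ng}^2\,,\qquad\text{where }r=(2m)^{-1/2}=(v/b_{\min})^{1/2}\,.
\end{equation}

\subsection{Lower and upper bounds}\label{ssec:bounds}

The relaxation time $\trel$ is the infimum of all $t\geq0$ such that $\norm{\hat P_tf}\leq e^{-1}\norm f$ on $L_0^2(\hat\mu)$. As noted in \cite{ELrelax}, each non-zero centred $f$ in the domain of the generator gives the lower bound
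\begin{equation}\label{eq:lower}
    \trel\ \geq\ (1-e^{-1})\,\norm f/\norm{\Ls f}\,,
\end{equation}
because $\norm{f-\hat P_tf}\leq t\norm{\Ls f}$. Taking $f=u_k$ with $b_k=b_{\min}$ yields $\trel\geq(1-e^{-1})r$, which contains the lower bound $r/2$ of \cite[Theorem 6]{L}.

The upper bound involves the same constants as in \cite{L}. Let $\chi$ and $\tilde\chi$ be the Frobenius norms of the $n^2\times n^2$ Gram matrices
\begin{equation*}
    \chi_{ijkl}\ =\ \int_M(e_ie_j)(e_ke_l)\diff\nu\qquad\text{and}\qquad\tilde\chi_{ijkl}\ =\ \int_M(D_ie_j)(D_ke_l)\diff\nu\,,
\end{equation*}
and put
\begin{equation*}
    C_1^2\ =\ 8v\Big(\chi+4\tilde\chi+\frac{2\tilde\chi\sum_kb_k}{b_{\min}}\Big)\,,\qquad C_2^2\ =\ \frac{4v}{a_{\min}}\,.
\end{equation*}

\begin{theo}[Upper bound on the relaxation time]\label{thm:upper}
Let Assumption~\ref{assu:V} hold, let $\sigma>0$, and set
\begin{equation}\label{eq:tau}
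    T\ =\ \frac{3}{\sqrt{2m}}\qquad\text{and}\qquad\tau\ =\ \frac{\sigma^2C_2^2}{8}+\frac{C_1^2+6}{2\sigma^2\eta}\,.
\end{equation}
Then
\begin{equation}\label{eq:decay}
    \norm{\hat P_tf}\ \leq\ \exp\Big(-\frac{t-T}{12\,\tau}\Big)\norm f\qquad\text{for all }t\geq0\text{ and }f\in L_0^2(\hat\mu)\,,
\end{equation}
and $\trel\leq14\,\tau$.
\end{theo}

\begin{rema}[Comparison with the original statement]\label{rem:eta}
In \cite[Theorem 7]{L}, the delay is $T\in O(m^{-1/2})$ as above, and the inverse rate and the relaxation time are said to be at most a universal multiple of
\begin{equation}\label{eq:printed}
    \sigma^2C_2^2+\sigma^{-2}\big(C_1^2+\eta^{-1}\big)\,.
\end{equation}
The criterion applied there requires a bound on $\ip{\hatL g}{\hatL f^\perp}$ in terms of $\norm{\nabla_Mf}$. The Cauchy-Schwarz step that produces $C_1$ gives a bound in terms of $\norm{f^\perp}$, and passing to $\norm{\nabla_Mf}$ replaces $C_1^2$ by $C_1^2/\eta$. With this factor restored, the bound of \cite{L} agrees with $\tau$ up to universal constants.

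Since $\tau$ is at most $3\max(1,\eta^{-1})$ times \eqref{eq:printed}, Theorem~\ref{thm:upper} gives the printed statement with a universal constant if $\eta\geq1$, and with a constant depending only on $\eta$ in general. Example~\ref{ex:counter} shows that no constant works for all $\eta$.
\end{rema}

\subsection{The case of the circle}\label{ssec:periodic}

Now let $M=\T_L=\R/(2\pi L\Z)$, for which $v=2\pi L$ and $\eta=L^{-2}$.

\begin{exam}\label{ex:counter}
Let $L\geq2$ and $n=2$. Writing $y=x/L$, choose
\begin{equation*}
    e_1=\frac{\cos y}{\sqrt{\pi L}}\,,\qquad e_2=\frac{\sin2y}{\sqrt{\pi L}}\,,\qquad a_1=L^5,\qquad a_2=L^3,\qquad\sigma=L\,.
\end{equation*}
Then $b_1=L^3$ and $b_2=4L$, while $v\chi$ and $v\tilde\chi$ do not depend on $L$. Hence $C_1^2\in O(L^2)$ and $\sigma^2C_2^2=8\pi$, so \eqref{eq:printed} stays bounded as $L\to\infty$.

Under $\hat\mu$, the variables $z_k=\sqrt L\,u_k$ are independent centred Gaussians with variances $L^{-2}$ and $1/4$, and
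\begin{equation*}
    \Ls\ =\ \frac1{\sqrt\pi}\Big(\cos y\,\partial_{z_1}+\sin2y\,\partial_{z_2}+\big(L^2z_1\sin y-2z_2\cos2y\big)\partial_y\Big)+\frac12\partial_y^2\,.
\end{equation*}
The function $F(z)=\int_0^ze^{L^2(s^2-z^2)/2}\diff s$ satisfies $F'+L^2zF=1$ and $|F(z)|\leq|z|$. For the centred function $f=z_2-2F(z_1)\sin y$, the multiples of $\sin2y$ in $\Ls f$ therefore cancel, leaving
\begin{equation*}
    \Ls f\ =\ F(z_1)\Big(\frac4{\sqrt\pi}\,z_2\cos2y\cos y+\sin y\Big)\,.
\end{equation*}
Thus $\norm{\Ls f}^2\leq(\frac1\pi+\frac12)L^{-2}\leq L^{-2}$, whereas $\norm f\geq1/2$. By Lemma~\ref{lem:core} and \eqref{eq:lower}, $\trel\geq L/4$, which is unbounded.
\end{exam}

The constant $C_1$ grows with the number of modes. On the circle, it can be replaced by a quantity that only measures the spread of the coefficients.

\begin{theo}[Upper bound on the circle]\label{thm:circle}
Let $M=\T_L$ and $q=\min(a_{\max}/a_{\min},\,b_{\max}/b_{\min})$. Then Theorem~\ref{thm:upper} holds with $14\sqrt q$ in place of $C_1$, that is, with
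\begin{equation*}
    \tau\ =\ \frac{\pi\sigma^2L}{a_{\min}}+\frac{(98q+3)L^2}{\sigma^2}\,.
\end{equation*}
\end{theo}

\begin{exam}
Let $V(x,y)=\frac1{\pi L}\sum_{k=1}^\ell c_k\cos(k(x-y)/L)$, so that $n=2\ell$. For both choices $c_k=1$ and $c_k=k^{-2}$ we have $q=1$, and Theorem~\ref{thm:circle} gives
\begin{equation*}
    \trel\in O\big(\sigma^2L+\sigma^{-2}L^2\big)\qquad\text{and}\qquad\trel\in O\big(\sigma^2L\ell^2+\sigma^{-2}L^2\big)\,,
\end{equation*}
respectively. The bounds stated for these kernels in \cite[Example 10]{L} are thus valid despite Remark~\ref{rem:eta}, even without their additional terms $\sigma^{-2}\ell^6$ and $\sigma^{-2}\ell^4$. For $c_k=1$ and $\sigma^2=\sqrt L$, the upper bound matches the lower bound $(1-e^{-1})\sqrt{2\pi L^3}$, so the relaxation time is of order $L^{3/2}$ uniformly in $\ell$.
\end{exam}

\section{Proof of convergence to equilibrium}\label{sec:convergence}

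The dynamical part of the argument is the following statement. Its single hypothesis is checked afterwards.

\begin{theo}\label{thm:general}
Suppose that
\begin{equation}\label{eq:K}
    |\ip{\Ls f^\perp}{\hatL g}|\ \leq\ K\norm{\nabla_Mf}\,\norm{Ng}
\end{equation}
for all $f\in\Pol$ and all polynomials $g$, and let $\tau\geq\sigma^{-2}(K^2+3/\eta)$. Then
\begin{equation}\label{eq:onestep}
    (t+\tau-r)\norm{\hat P_tf}^2\ \leq\ (\tau+r)\norm f^2\qquad\text{for all }t\geq0\text{ and }f\in L_0^2(\hat\mu)\,.
\end{equation}
\end{theo}
\begin{proof}
For centred $f\in\Pol$, our test function is $Rf=\hatL N^{-1}\Pi f$. By \eqref{eq:lift} and \eqref{eq:r}, $\Pi Rf=0$ and $\norm{Rf}\leq r\norm{\Pi f}$. So $R$ extends continuously to $L_0^2(\hat\mu)$, and
\begin{equation}\label{eq:boundary}
    2|\ip f{Rf}|\ \leq\ 2r\norm{f^\perp}\norm{\Pi f}\ \leq\ r\norm f^2\,.
\end{equation}

Let $f\in\Pol$ be centred. Then $\dot f=\Ls f$ is also a centred element of $\Pol$, and we set $g=N^{-1}\Pi f$ and $h=N^{-1}\Pi\dot f$. By \eqref{eq:lift} and \eqref{eq:K},
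\begin{equation*}
    \ip{\dot f}{Rf}\ =\ \norm{\Pi f}^2+\ip{\Ls f^\perp}{\hatL g}\ \geq\ \tfrac12\norm{\Pi f}^2-\tfrac12K^2\norm{\nabla_Mf}^2\,.
\end{equation*}
By \eqref{eq:lift}, the antisymmetry of $\hatL$ and $\Delta_Mh=0$, we have $\norm{\hatL h}^2=\ip{\dot f}h=-\ip{f^\perp}{\hatL h}$. Hence $\norm{\hatL h}\leq\norm{f^\perp}$, and
\begin{equation*}
    \ip f{R\dot f}\ =\ \ip{f^\perp}{\hatL h}\ \geq\ -\norm{f^\perp}^2\,.
\end{equation*}
Adding the two inequalities and using \eqref{eq:poincare} and \eqref{eq:energy} gives
\begin{equation*}
    2\ip{\dot f}{Rf}+2\ip f{R\dot f}\ \geq\ \norm f^2-3\norm{f^\perp}^2-K^2\norm{\nabla_Mf}^2\ \geq\ \norm f^2+2\tau\ip f{\dot f}\,.
\end{equation*}
The first and last expressions are continuous in the graph norm. By Lemma~\ref{lem:core}, the inequality between them holds for every centred $f$ in the domain of the generator. For such $f$, applying it to $f_s=\hat P_sf$ yields
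\begin{equation*}
    \norm{f_s}^2\ \leq\ \frac{\diff}{\diff s}\Big(2\ip{f_s}{Rf_s}-\tau\norm{f_s}^2\Big)\,.
\end{equation*}
We integrate over $[0,t]$. Since $\norm{f_s}$ is non-increasing, \eqref{eq:boundary} gives
\begin{equation*}
    t\norm{f_t}^2\ \leq\ (r-\tau)\norm{f_t}^2+(r+\tau)\norm f^2\,.
\end{equation*}
This is \eqref{eq:onestep}, which extends to $L_0^2(\hat\mu)$ by density.
\end{proof}

The constants $C_1$ and $C_2$ enter through the next lemma.

\begin{lemm}\label{lem:estimates}
Every polynomial $g$ satisfies $\norm{\nabla_M\hatL g}\leq\frac12C_2\norm{Ng}$ and $\norm{\hatL^2g}\leq\frac12C_1\norm{Ng}$.
\end{lemm}
\begin{proof}
The relation $\partial_k\partial_j^*=\partial_j^*\partial_k+b_j\delta_{jk}$ shows that, for $w_1,\dots,w_n\in\Pol$,
\begin{equation}\label{eq:ccr}
    \norm[\Big]{\sum_j\partial_j^*w_j}^2\ =\ \sum_{j,k}\ip{\partial_kw_j}{\partial_jw_k}+\sum_jb_j\norm{w_j}^2\,.
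\end{equation}
For $w_j=\partial_jg$, this is Bochner's identity
\begin{equation}\label{eq:bochner}
    v^2\norm{Ng}^2\ =\ \sum_{j,k}\norm{\partial_j\partial_kg}^2+\sum_kb_k\norm{\partial_kg}^2\,.
\end{equation}
The first claim follows, since $\norm{\nabla_M\hatL g}^2=v^{-1}\sum_k|\lambda_k|\norm{\partial_kg}^2$ and $|\lambda_k|\leq b_k/a_{\min}$.

For the second claim, \eqref{eq:generator} gives
\begin{equation*}
    \hatL^2g\ =\ \sum_{j,k}(e_je_k)\,\partial_j\partial_kg-\sum_{j,k}(D_je_k)\,b_ju_j\partial_kg\,.
\end{equation*}
By \eqref{eq:ccr} with a single non-zero component, $\norm{b_ju_jw}^2=\norm{\partial_jw+\partial_j^*w}^2\leq4\norm{\partial_jw}^2+2b_j\norm w^2$. As $\chi$ and $\tilde\chi$ dominate the operator norms of the two Gram matrices, we obtain
\begin{align*}
    \norm{\hatL^2g}^2\ &\leq\ \frac2v\sum_{j,k}\Big(\chi\norm{\partial_j\partial_kg}^2+\tilde\chi\norm{b_ju_j\partial_kg}^2\Big)\\
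    &\leq\ \frac2v\sum_{j,k}\Big((\chi+4\tilde\chi)\norm{\partial_j\partial_kg}^2+2\tilde\chi b_j\norm{\partial_kg}^2\Big)\,.
\end{align*}
By \eqref{eq:bochner}, this is at most $\frac14C_1^2\norm{Ng}^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Integration by parts gives
\begin{equation}\label{eq:split}
    -\ip{\Ls f^\perp}{\hatL g}\ =\ \ip{f^\perp}{\hatL^2g}+\frac{\sigma^2}2\ip{\nabla_Mf}{\nabla_M\hatL g}\,.
\end{equation}
By Lemma~\ref{lem:estimates} and \eqref{eq:poincare}, condition \eqref{eq:K} holds with $K=C_1/(2\sqrt\eta)+\sigma^2C_2/4$. Since $K^2\leq C_1^2/(2\eta)+\sigma^4C_2^2/8$, Theorem~\ref{thm:general} applies with the value of $\tau$ in \eqref{eq:tau}. Moreover, $a_{\min}\eta\leq b_{\min}$ implies
\begin{equation*}
    \tau\ \geq\ \frac{\sigma^2v}{2a_{\min}}+\frac3{\sigma^2\eta}\ \geq\ \Big(\frac{6v}{a_{\min}\eta}\Big)^{1/2}\ \geq\ 2r\,.
\end{equation*}
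At time $T=3r$, inequality \eqref{eq:onestep} therefore gives
\begin{equation*}
    \norm{\hat P_Tf}^2\ \leq\ \Big(1-\frac r{\tau+2r}\Big)\norm f^2\ \leq\ e^{-T/(6\tau)}\norm f^2\qquad\text{for all }f\in L_0^2(\hat\mu)\,.
\end{equation*}
Iterating $\lfloor t/T\rfloor$ times proves \eqref{eq:decay}, and $\trel\leq T+12\tau\leq14\tau$.
\end{proof}

This completes the proof of the main result. For the refinement on the circle, we estimate the first term on the right of \eqref{eq:split} in a negative Sobolev norm.

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Write $'$ for the derivative in $x$. The constant $C_1$ was used above only through the bound $|\ip{f^\perp}{\hatL^2g}|\leq\frac12C_1L\norm{f'}\norm{Ng}$. It thus suffices to show that $|\ip{f^\perp}{\hatL\varphi}|\leq7\sqrt q\,L\norm{f'}$ when $\varphi=\hatL g$ and $\norm{Ng}=1$. By \eqref{eq:r}, Lemma~\ref{lem:estimates} and \eqref{eq:bochner},
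\begin{equation}\label{eq:phi}
    \norm\varphi^2\leq\frac v{b_{\min}}\,,\qquad\norm{\varphi'}^2\leq\frac v{a_{\min}}\,,\qquad\sum_k\norm{\partial_k\varphi}^2\leq v\,.
\end{equation}

Extend $e_1,\dots,e_n$ to an orthonormal eigenbasis $(e_p)_{p\geq1}$ of the centred functions in $L^2(\nu)$. The functions $\tilde e_p=|\lambda_p|^{-1/2}e_p'$ form another such basis. The squares of an orthonormal basis of each eigenspace add up to $1/(\pi L)$, so
\begin{equation}\label{eq:Gamma}
    \sum_{p\geq1}\frac{e_p^2}{|\lambda_p|}\ =\ \sum_{p\geq1}\frac{\tilde e_p^2}{|\lambda_p|}\ =\ \frac{\pi L}6\ \eqqcolon\ \Gamma\,.
\end{equation}
The operator $Sw=(-\Delta_M)^{-1/2}w^\perp$ on $\Pol$ commutes with $\partial_k$ and $\partial_k^*$, and satisfies $\norm{S(w')}\leq\norm w$ and $|\ip{f^\perp}w|\leq\norm{f'}\norm{Sw}$. For any smooth orthonormal system $(\epsilon_j)$ in $L^2(\nu)$, Bessel's inequality and \eqref{eq:Gamma} give
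\begin{equation}\label{eq:bessel}
    \sum_j\norm{S(\epsilon_jw)}^2\ =\ \frac1v\sum_{p,j}\frac1{|\lambda_p|}\int_{\R^n}\Big(\int_M\epsilon_je_pw\diff\nu\Big)^2\diff\mu\ \leq\ \sum_p\frac{\norm{e_pw}^2}{|\lambda_p|}\ =\ \Gamma\norm w^2\,.
\end{equation}
Now $D_jw=|\lambda_j|^{-1/2}\tilde e_jw'$ and $D_j^*w=-|\lambda_j|^{-1/2}(\tilde e_jw)'$. Hence \eqref{eq:Gamma} gives $\sum_j\norm{D_jw}^2\leq\Gamma\norm{w'}^2$ and $\sum_j\norm{SD_j^*w}^2\leq\Gamma\norm w^2$. Using $D_j=e_j-D_j^*$, and \eqref{eq:bessel} for the systems $(e_j)$ and $(\tilde e_j)$, we also find
\begin{equation}\label{eq:SD}
    \sum_j\norm{SD_jw}^2\ \leq\ 4\Gamma\norm w^2\,,\qquad\sum_j|\lambda_j|\norm{SD_jw}^2\ \leq\ \Gamma\norm{w'}^2\,.
\end{equation}

By \eqref{eq:factor} and \eqref{eq:phi},
\begin{equation*}
    |\ip{f^\perp}{\hatL\varphi}|\ =\ \Big|\sum_j\ip{D_jf}{\partial_j\varphi}-\sum_j\ip{f^\perp}{\partial_j^*D_j\varphi}\Big|\ \leq\ \Big(\sqrt{\Gamma v}+\norm[\Big]{\sum_j\partial_j^*SD_j\varphi}\Big)\norm{f'}\,.
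\end{equation*}
Finally, \eqref{eq:ccr}, \eqref{eq:SD} and \eqref{eq:phi} yield
\begin{align*}
    \norm[\Big]{\sum_j\partial_j^*SD_j\varphi}^2\ &\leq\ \sum_{j,k}\norm{SD_j\partial_k\varphi}^2+\sum_jb_j\norm{SD_j\varphi}^2\\
    &\leq\ 4\Gamma v+\Gamma v\min\Big(\frac{4b_{\max}}{b_{\min}},\frac{a_{\max}}{a_{\min}}\Big)\ \leq\ 8q\,\Gamma v\,.
\end{align*}
The claim follows because $q\geq1$, $\Gamma v=\pi^2L^2/3$ and $(1+\sqrt8)\pi/\sqrt3<7$.
\end{proof}

\end{document}
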